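\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{float}

\floatstyle{boxed}
\newfloat{protocol}{bt}{lop}
\floatname{protocol}{Protocol}

\newtheorem{fact}{Fact}

\newcommand{\PAR}[1]{\vspace{2mm}\noindent\textbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pct}{p_{\mathsf{ct}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}

\title{Quantum Randomized Response\\ Beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
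  A classical poll of $n$ respondents has error $\Omega(\sqrt n)$ if
  each answer is protected unconditionally against everybody else. So
  does a classical protocol in which two parties privately estimate
  the inner product of their $n$-bit databases. We give a quantum
  protocol for both tasks whose error does not depend on $n$. No
  cheating coalition, whatever its computing power, can guess an
  honest party's bit with probability above a prescribed constant
  greater than $1/2$, and a cheating respondent moves the tally by a
  constant number of votes. The parameters are optimal up to constant
  factors. We also show where the advantage ends. Under pure
  differential privacy, randomized response has \emph{exactly} the
  least mean squared error for the inner product of random inputs,
  among all interactive classical or quantum protocols. Under
  $(\eps,\delta)$-differential privacy with fixed $\eps>0$, the best
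  quantum poll has error $\Theta(\min\{\sqrt n,1/\sqrt\delta\})$.

\noindent
{\bf Keywords:} differential privacy, polling, privacy-preserving
data-mining, quantum cryptography, randomized response technique
\end{abstract}

\section{Introduction}

People answer a sensitive question more readily when the answer cannot
be held against them. Warner's \emph{randomized response technique}
(RRT)~\cite{War65} arranges this by having each respondent lie with a
known probability. Its guarantee needs no trusted party and no
computational assumption. The cost is accuracy. The lies of $n$
respondents add up to an error of order $\sqrt n$, whereas a trusted
curator could publish the tally with constant error.

Ambainis, Jakobsson and Lipmaa~\cite{AJL04} studied RRT when the
participants may cheat. Besides computationally secure protocols, they
gave a quantum protocol that offers some unconditional protection to
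both sides, and they pointed to privacy-preserving data-mining as a
further application. Their protocols reproduce Warner's distribution
of answers, so they inherit his error. Their work raises a basic
question: how accurate can a survey be if nobody is trusted and
security rests on physics alone?

For classical protocols the answer is of order $\sqrt n$. This holds
for polls, and also for the simplest data-mining task, in which two
organizations hold one attribute each of the same $n$ people and want
the correlation. Secure computation removes the error, but only under
computational assumptions. There is little reason to expect help from
quantum communication, since it does not give secure two-party
computation~\cite{Lo97}.

We show that it nevertheless removes the dependence on $n$ entirely.
We measure privacy as~\cite{AJL04} do for their quantum protocol, by
the probability of guessing a bit. Let $\alpha>0$. In our poll, no
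coalition can guess a respondent's bit with probability above
$(1+\alpha)/2$. The error is $O(1/\alpha)$, which is what a trusted
curator would achieve, and a cheating respondent counts for
$O(1/\alpha)$ votes. The same protocol lets two parties estimate the
inner product with error $O(1/\alpha^2)$, with every bit of both
parties protected in this way against arbitrary cheating. Four qubits
are sent per respondent or record. All three bounds are optimal up to
constant factors.

We then ask whether the advantage survives when every outcome must
leave the respondent some deniability, as in differential privacy. It
does not. For pure differential privacy we determine the least mean
squared error for the inner product of uniform inputs exactly, for
every $n$. Quantum protocols do no better than Warner's technique, and
to our knowledge the exact value is new even for classical protocols.
For polls we find the whole transition between the two regimes.
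Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\caption{Least worst-case error. Privacy is defined in
  Section~\ref{sec:defs}. Here $\eps>0$ is fixed,
  $\alpha,\delta\le1/4$ and $n\ge1/\alpha^2$. The estimate of the
  inner product is announced to both parties.}
\label{tab}
\begin{tabular}{l@{\quad}l@{\quad}c@{\quad}c}
\hline
Task & Privacy & Classical & Quantum\\
\hline
poll & $(0,\alpha)$ & $\Omega(\sqrt n)$ & $\Theta(1/\alpha)$\\
inner product & $(0,\alpha)$ & $\Omega(\sqrt n)$ & $\Theta(1/\alpha^2)$\\
poll & $(\eps,\delta)$ & $\Theta(\sqrt n)$ &
  $\Theta(\min\{\sqrt n,1/\sqrt\delta\})$\\
inner product & $(\eps,\delta)$, $\delta\le1/(64n)$ &
  $\Theta(\sqrt n)$ & $\Theta(\sqrt n)$\\
\hline
\end{tabular}
\end{table}

One case is not settled. For the inner product with fixed $\eps>0$ and
$1/n\ll\delta\ll1$, we only place the quantum error between the orders
$1/\sqrt\delta$ and $\min\{\sqrt n,1/\delta\}$.

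\PAR{Outline.}
Section~\ref{sec:review} recalls the classical protocols, and
Section~\ref{sec:rel} discusses earlier work. Section~\ref{sec:blocks}
constructs our building blocks, and Section~\ref{sec:defs} defines
security. The protocol is in Section~\ref{sec:prot} and the lower
bounds are in Section~\ref{sec:limits}. Section~\ref{sec:ext} treats
other queries. Two of the lower bounds are proved in the appendices.

\section{Short Review of the Square-Root Barrier}\label{sec:review}

Bits take the values $\pm1$, and \emph{error} means root mean squared
error. For $\eps\ge0$ we put $\sigma=\tanh(\eps/2)$. The symbols
$\sigma_A,\sigma_B$ are derived from $\eps_A,\eps_B$ in the same way.

\PAR{Polls.}
Respondent $\RR_i$ has a type $x_i$, and the interviewer $\II$ wants
$\sum_ix_i$. In Warner's technique, $\RR_i$ reports $\tilde x_i=x_i$
with probability $\pct=(1+\sigma)/2$ and $\tilde x_i=-x_i$ otherwise.
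The report changes the odds on $x_i$ by a factor of $e^{\eps}$. The
unbiased estimator $\sum_i\tilde x_i/\sigma$ has error
$\sqrt{n(1-\sigma^2)}/\sigma$. A respondent who never randomizes
counts for $1/\sigma$ votes.

\PAR{Inner Product.}
Alice has $x\in\{\pm1\}^n$, Bob has $y\in\{\pm1\}^n$, and they want
$\langle x,y\rangle$, or equivalently the Hamming distance. Let them
exchange Warner reports $\tilde x,\tilde y$ with parameters
$\sigma_A,\sigma_B$. Alice computes
$Z_A=\sigma_B\langle x,\tilde y\rangle$ and Bob computes
$Z_B=\sigma_A\langle\tilde x,y-\sigma_B\tilde y\rangle$. Then
$\langle x,y\rangle-Z_A-Z_B=\langle x-\sigma_A\tilde x,\,
y-\sigma_B\tilde y\rangle$, so for uniform inputs
\begin{equation}\label{eq:warner}
\EE(\langle x,y\rangle-Z_A-Z_B)^2=n(1-\sigma_A^2)(1-\sigma_B^2)\enspace.
\end{equation}
Each share has bounded sensitivity to its owner's bits. It can
therefore be announced with Laplace noise~\cite{DMNS06}, at a cost that
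is of lower order as $n$ grows.

\section{Related Work}\label{sec:rel}

The $\sqrt n$ barrier for polls is due to Beimel, Nissim and
Omri~\cite{BNO08} and Chan, Shi and Song~\cite{CSS12}. Kairouz, Oh and
Viswanath~\cite{KOV14} proved RRT optimal among classical protocols in
which each party has a single bit. Cheu, Smith and Ullman~\cite{CSU21}
showed that local privacy amplifies the influence of cheaters. Our
lower bound on vote weight extends their attack to interactive quantum
protocols.

For the inner product, McGregor et al.~\cite{MMP10} proved that the
error is $\Omega(\sqrt n/\log n)$ when $\delta=o(1/n)$. Haitner et
al.~\cite{HMST22} removed the logarithm, and showed that beating the
bound with computational privacy implies key agreement. Error
$O(n^{1/6})$ implies oblivious transfer~\cite{HMSTY25}. For small
constant $\eps$ and $\delta$, the order $\sqrt n$ also follows from the
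information complexity of gap Hamming distance~\cite{BGPW13}. The
classical lower bounds use the independence of the two inputs given
the transcript, and a quantum protocol has no transcript.

Alabi and Khabiboulline~\cite{AK26} recently identified quantum
communication as a means of crossing the two-party barrier, and that
idea is theirs. Our results locate the advantage when no attack is
excluded. By Theorem~\ref{thm:approx}, a protocol with error
$o(\sqrt n)$ and $\delta=o(1/n)$ must fail against an undetectable
attack. Theorem~\ref{thm:main} gives an advantage against all attacks
for larger $\delta$. The undetectable attack, running the honest
protocol in superposition, comes from~\cite{Lo97,SSS09}.

Collecting votes as phases goes back to the quantum ballots
of~\cite{HZBB06,VSC07}, which are known to be vulnerable to
cheating~\cite{ALKP21}. If all respondents are honest, a travelling
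ballot with small angles already gives a poll with constant error.
What we add is protection in the other direction. It limits the
influence of the respondents and hides the interviewer's own data,
which is what makes the two-party result possible.

Among our tools, Lemma~\ref{lem:gadget} is a relative of geometric
phase gates~\cite{SM00}, and the pointer state is the optimal clock
of~\cite{BDM99}. Reading the two inputs in opposite orders, as in
Lemma~\ref{lem:orders}, is familiar from direct-sum
theorems~\cite{BBCR10}.

\section{Quantum Building Blocks}\label{sec:blocks}

We write $\norm{\cdot}$ for the Euclidean norm of a vector and for the
operator norm of a matrix.

\PAR{Phase Exchange.}
Let $J$ be the bit flip on one qubit, and fix $0<a\le1/4$. A
respondent of type $x$ will only ever apply
\[
O_x=e^{\iu axJ}=\cos a\cdot I+\iu x\sin a\cdot J\enspace.
\]
The next lemma lets the interviewer turn two uses of $O_x$ into an
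exact phase $e^{\iu x\varphi}$, for a small $\varphi$ of his choice,
by operations that depend only mildly on $\varphi$.

\begin{lemma}\label{lem:gadget}
  There are real orthogonal $2\times2$ matrices $U_\varphi,V_\varphi$,
  for $|\varphi|\le a$, such that
  \[
  U_\varphi^{-1}O_xV_\varphi O_xU_\varphi\ket0=e^{\iu x\varphi}\ket0
  \qquad(x=\pm1)\enspace,
  \]
  $\norm{U_\varphi-U_{\varphi'}}\le|\varphi-\varphi'|/(2a)$ and
  $\norm{V_\varphi-V_{\varphi'}}\le|\varphi-\varphi'|/a$.
\end{lemma}

\begin{proof}
  Since $\tan2a\ge2\tan a$, we can define $t\in[-\pi/12,\pi/12]$ by
  $\sin2t=\tan\varphi/\tan2a$. Let $U_\varphi$ be the rotation by $t$,
  and put
  \[
  v=U_\varphi\ket0=(\cos t,\sin t)^T,\quad
  \kappa=\tan(\varphi/2)\tan a,\quad r=(I+\kappa J)v,\quad
  u=r/\norm r\enspace.
  \]
  Let $V_\varphi=2uu^T-I$.

  Consider $z=e^{-\iu x\varphi/2}O_xv$. Its real part is
  $\cos(\varphi/2)\cos a\cdot r$, a nonzero multiple of $u$. Since
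  $O_x$ is symmetric and $v^TJv=\sin2t$,
  \[
  z^Tz=e^{-\iu x\varphi}(\cos2a+\iu x\sin2a\sin2t)
      =\frac{\cos2a}{\cos\varphi}\enspace.
  \]
  This number is real, so the imaginary part of $z$ is orthogonal to
  its real part. Hence
  $V_\varphi z=\bar z=e^{\iu x\varphi/2}O_{-x}v$. It follows that
  $O_xV_\varphi O_xv=e^{\iu x\varphi}O_xO_{-x}v=e^{\iu x\varphi}v$.

  It remains to bound the derivatives in $\varphi$, which we mark by
  dots. We have
  $|\dot t|=(2\cos2t\cos^2\varphi\tan2a)^{-1}\le1/(3a)$, which bounds
  $\norm{\dot U}$. Also $|\kappa|\le1/30$ and
  $|\dot\kappa|\le1/(30a)$. Therefore
  \[
  \norm{\dot u}\le\frac{\norm{\dot r}}{\norm r}
  \le\frac{30}{29}\Bigl(\frac{31}{30}\cdot\frac1{3a}+\frac1{30a}\Bigr)
  \le\frac1{2a}\enspace.
  \]
  As $\dot u$ is orthogonal to $u$, we get
  $\norm{\dot V}=2\norm{\dot u}\le1/a$. \qed
\end{proof}

\PAR{The Pointer.}
For an integer $K\ge1$, the \emph{pointer} is a register of dimension
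$M=2K+1$ with basis $\ket k$, $-K\le k\le K$. Its initial amplitudes
are $\psi(k)=K^{-1/2}\cos(\pi k/2K)$. They vanish at $\pm K$, and
\begin{equation}\label{eq:window}
\sum_k\psi(k)^2=1,\qquad
\sum_{k>-K}(\psi(k)-\psi(k-1))^2=4\sin^2\frac{\pi}{4K}
\le\Bigl(\frac\pi{2K}\Bigr)^2\enspace.
\end{equation}
The Fourier basis is $f_j=M^{-1/2}\sum_ke^{2\pi\iu jk/M}\ket k$, for
$-K\le j\le K$. The cyclic shift $\tau\colon\ket k\mapsto\ket{k+1}$
satisfies $\tau f_j=e^{-2\pi\iu j/M}f_j$.

\section{Security Definitions}\label{sec:defs}

The parties exchange finitely many finite-dimensional messages over
noiseless channels, with no trusted setup. Cheating parties may collude
and apply arbitrary quantum operations. They cannot touch messages
between two honest parties. An honest party replaces a missing or
malformed message by a fixed one.

\PAR{Privacy.}
An input bit of an honest party is \emph{$(\eps,\delta)$-private} if
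the following holds. For every value of that party's other bits, every
joint strategy of \emph{all} other parties, every event $E$ that they
can observe, and $b=\pm1$,
\[
\Pr[E\mid\text{the bit is }b]\le
e^{\eps}\Pr[E\mid\text{the bit is }-b]+\delta\enspace.
\]
For $\delta=0$ this is pure differential privacy, which Warner's
technique has. At the other extreme, $(0,\alpha)$-privacy says that a
uniform bit cannot be guessed with probability above
$\pct=(1+\alpha)/2$.

The second notion is weaker, since it permits a rare outcome that
reveals the bit. The quantum protocol of~\cite{AJL04} has such an
outcome, and so does ours. In their protocol, an interviewer who keeps
a purification of his qubit ends with one of two distinct pure states.
He can identify one of them with certainty with probability
$(2\pct-1)^2$.

\begin{lemma}\label{lem:priv}
  Suppose that for every purified cheating strategy, the final global
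  state vectors for the two values of a bit are at distance at most
  $\alpha$. Then the bit is $(0,\alpha)$-private, and it is
  $(\eps,\alpha^2/(1-e^{-\eps}))$-private for every $\eps>0$.
\end{lemma}

\begin{proof}
  The trace distance of two unit vectors is at most their Euclidean
  distance. This gives the first claim. For the second, the two
  probabilities $P,P'$ of an event satisfy
  $\sqrt P\le\sqrt{P'}+\alpha$. Square this, and use
  $2\alpha\sqrt{P'}\le(e^\eps-1)P'+\alpha^2/(e^\eps-1)$. \qed
\end{proof}

\PAR{Correctness.}
We give the interviewer private coefficients $w\in[-1,1]^n$. An
ordinary poll has $w=(1,\dots,1)$. A protocol has \emph{error $\ell$
and vote weight $\lambda$} if, for all inputs and every set $C$ of
cheating respondents, the output $Z$ of the honest interviewer
satisfies
\[
\sqrt{\EE(Z-S)^2}\le\ell+\lambda|C|,\qquad\text{where }
S=\sum_{i\notin C}w_ix_i\enspace.
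\]

\section{Quantum RRT with Constant Error}\label{sec:prot}

In Protocol~\ref{prot:main}, the interviewer runs the phase exchange
with each respondent, in superposition over $\varphi$. Every vote
moves the pointer by an exact amount, so no noise accumulates. The
only randomness in the tally comes from one final measurement.

\begin{protocol}[ht]
  \textsc{Precomputation step:}
  \begin{enumerate}
  \item Set $a=\alpha/4$, $\theta=a\beta/4$,
    $K=\lceil n\theta\rceil$ and $\omega=\theta/K$.
  \item $\II$ prepares the pointer in the state $\sum_k\psi(k)\ket k$.
  \end{enumerate}
  \textsc{Interactive step}, for $i=1,\dots,n$. The operations of
  $\II$ are controlled on the pointer value $k$, with
  $\varphi=w_i\omega k$.
  \begin{enumerate}
  \item $\II$ applies $U_\varphi$ to a fresh qubit $\ket0$ and sends it
    to $\RR_i$.
  \item $\RR_i$ applies $O_{x_i}$ and returns the qubit.
  \item $\II$ applies $V_\varphi$ and sends the qubit again.
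  \item $\RR_i$ applies $O_{x_i}$ and returns the qubit.
  \item $\II$ applies $U_\varphi^{-1}$ and sets the qubit aside.
  \end{enumerate}
  \textsc{Tallying step:} $\II$ measures the pointer in the Fourier
  basis. On outcome $j$ he announces $Z=2\pi j/(M\omega)$.
  \caption{A quantum RRT with constant error}
  \label{prot:main}
\end{protocol}

\begin{theorem}\label{thm:main}
  Let $n\ge1$ and $\alpha,\beta\in(0,1]$. Protocol~\ref{prot:main} has
  the following properties, also when one party plays several
  respondents.
  \begin{enumerate}
  \item[(a)] It has error $101/(\alpha\beta)$ and vote weight
    $32/\alpha$.
  \item[(b)] Every type $x_i$ is $(0,\alpha)$-private, and
    $(\eps,\alpha^2/(1-e^{-\eps}))$-private for all $\eps>0$.
  \item[(c)] For coefficients $w$ and $w'$, the final states of any
    cheating respondents, together with $Z$, are at trace distance at
    most $\beta\norm{w-w'}_1/2$. If $w\in\{\pm1\}^n$, every $w_i$ is
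    private as in (b), with $\beta$ in place of $\alpha$.
  \end{enumerate}
\end{theorem}

For a poll, take $\beta=1$. For the inner product, let Alice play all
respondents, and let Bob be the interviewer with $w=y$. In both cases
the pointer has $O(\log n)$ qubits.

\begin{proof}
  Purify the cheating parties, so that they apply unitaries. Note that
  $|\varphi|\le\theta\le a$ throughout, so Lemma~\ref{lem:gadget}
  applies. We repeatedly use that changing some factors in a product
  of unitaries changes the product by at most the sum of the changes.

  (b) The type $x_i$ enters only through two applications of
  $O_{x_i}$, and $\norm{O_1-O_{-1}}=2\sin a$. So the two final states
  are at distance at most $4a=\alpha$. Apply Lemma~\ref{lem:priv}.

  (c) Fix $k$. The three operations of $\II$ in one interview have
  Lipschitz constants in $\varphi$ that sum to at most $2/a$.
  Replacing $w$ by $w'$ therefore changes the whole evolution by at
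  most $(2/a)\theta\norm{w-w'}_1=\beta\norm{w-w'}_1/2$. The evolution
  is block diagonal in $k$, so this bound also holds in superposition.
  The tallying step does not depend on $w$. The last claim follows
  from Lemma~\ref{lem:priv}.

  (a) By Lemma~\ref{lem:gadget}, an honest interview multiplies
  $\ket k$ by $e^{\iu\omega kw_ix_i}$ and has no other effect. The
  state before tallying is therefore
  \[
  \Theta=\sum_k\psi(k)e^{\iu\omega kS}\ket k\otimes\xi_k\enspace,
  \]
  where the unit vector $\xi_k$ is the state of all other registers.
  It depends on $k$ only through the $|C|$ interviews with cheaters,
  so $\norm{\xi_k-\xi_{k-1}}\le2|C|\omega/a$.

  The shift $\tau$ is the observable $e^{-\iu\omega Z}$. Using
  $\psi(\pm K)=0$ and~\eqref{eq:window}, we obtain
  \begin{align*}
  \sqrt{\EE|e^{\iu\omega(S-Z)}-1|^2}
  &=\norm{(e^{\iu\omega S}\tau-I)\Theta}\\
  &=\Bigl(\sum_{k>-K}\norm{\psi(k-1)\xi_{k-1}-\psi(k)\xi_k}^2\Bigr)^{1/2}
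  \le\frac\pi{2K}+\frac{2|C|\omega}a\enspace.
  \end{align*}
  Now $|\omega Z|\le\pi$ and $|\omega S|\le\omega n\le1$, and
  $|d|\le4|e^{\iu d}-1|$ whenever $|d|\le3\pi/2$. Hence
  \[
  \sqrt{\EE(Z-S)^2}\le\frac{2\pi}{\theta}+\frac{8|C|}a
  =\frac{32\pi}{\alpha\beta}+\frac{32|C|}{\alpha}\enspace.
  \]
  \qed
\end{proof}

The computationally secure protocols of~\cite{AJL04} give a cheater
weight one. The next theorem shows that this is impossible with
unconditional $(0,\alpha)$-privacy, and that none of the bounds in
Theorem~\ref{thm:main}(a) can be improved by more than a constant
factor. It is proved in Appendix~\ref{app:opt}.

\begin{theorem}\label{thm:opt}
  Let $\alpha,\beta\in(0,1]$.
  \begin{enumerate}
  \item[(a)] A quantum poll with $(0,\alpha)$-private types, error
    $\ell$ and vote weight $\lambda$ has
    $\ell\ge\frac12\min\{n,\lfloor1/(2\alpha)\rfloor\}$ and
    $\lambda\ge(1-2\ell/n)/\alpha$.
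  \item[(b)] Suppose that Alice's bits are $(0,\alpha)$-private, Bob's
    bits are $(0,\beta)$-private, and Bob announces an estimate of
    $\langle x,y\rangle$. Then on some input the error is at least
    $\frac12\min\{n,\lfloor1/(2\alpha\beta)\rfloor\}$.
  \end{enumerate}
\end{theorem}

\section{Limits of Classical and Quantum RRT}\label{sec:limits}

In this section the inputs $X,Y$ are uniform. In the two-party setting
we allow the estimate to be a sum $Z_A+Z_B$ of two private outputs.
This includes the case where one party computes all of it. We start
with a lemma that serves both the classical and the quantum bound.

\begin{lemma}\label{lem:orders}
  Let $\VV_0\subseteq\dots\subseteq\VV_n$ be subspaces of a Hilbert
  space $\HH_A$, and let $\WW_{n+1}\subseteq\dots\subseteq\WW_1$ be
  subspaces of $\HH_B$. Let $\Delta_i$ and $\Gamma_i$ be the
  projectors onto $\VV_i\ominus\VV_{i-1}$ and $\WW_i\ominus\WW_{i+1}$.
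  If $\Phi_i\in\VV_i\otimes\WW_i$ for $1\le i\le n$, and
  $\Phi-\sum_i\Phi_i\in\VV_0\otimes\HH_B+\HH_A\otimes\WW_{n+1}$, then
  \[
  \norm\Phi^2\ge\sum_i\norm{(\Delta_i\otimes\Gamma_i)\Phi_i}^2\enspace.
  \]
\end{lemma}

\begin{proof}
  The projectors $\Delta_i\otimes\Gamma_i$ are mutually orthogonal.
  The factor $\Delta_i$ annihilates $\VV_0\otimes\HH_B$ and every
  $\Phi_j$ with $j<i$. The factor $\Gamma_i$ annihilates
  $\HH_A\otimes\WW_{n+1}$ and every $\Phi_j$ with $j>i$. So
  $(\Delta_i\otimes\Gamma_i)\Phi=(\Delta_i\otimes\Gamma_i)\Phi_i$. \qed
\end{proof}

\PAR{Classical Protocols.}
The next theorem shows that Protocol~\ref{prot:main} has no classical
counterpart. Part (a) is essentially known and is included for
comparison.

\begin{theorem}\label{thm:classical}
  The following holds for classical protocols, even if public coins
  are available and privacy is required only against parties who
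  follow the protocol.
  \begin{enumerate}
  \item[(a)] A poll with $(\eps,\delta)$-private types has mean squared
    error at least $n(1-\delta)(1-\sigma^2)$.
  \item[(b)] If Alice's bits are $(\eps_A,\delta_A)$-private and Bob's
    bits are $(\eps_B,\delta_B)$-private, then
    \[
    \EE(\langle X,Y\rangle-Z_A-Z_B)^2\ge
    n(1-\delta_A-\delta_B)(1-\sigma_A^2)(1-\sigma_B^2)\enspace.
    \]
    In this model equality is attainable whenever
    $\delta_A+\delta_B\le1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $T$ consist of the public coins and all messages. Given $T$, the
  inputs and coins of different parties are independent.

  Consider an $(\eps,\delta)$-private bit, and condition on $T$ and on
  some fixed subset of its owner's other bits. Let $p\ge1/2$ be the
  posterior probability of the likelier value, and put
  $s=\max\{0,p-e^\eps(1-p)\}$. Privacy gives $\EE s\le\delta$. The
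  posterior variance is $4p(1-p)$. It is at least $1-\sigma^2$ while
  $s=0$, it vanishes at $s=1$, and it is concave in between. So it is
  always at least $(1-\sigma^2)(1-s)$.

  In a poll, the mean squared error is at least
  $\sum_i\EE\var(X_i\mid T)$. This proves (a).

  For (b), fix $T$. Let $\HH_A$ be the $L^2$ space of Alice's input
  and coins, and let $\VV_i$ consist of the functions of
  $X_1,\dots,X_i$. Define $\HH_B$ likewise, and let $\WW_i$ consist of
  the functions of $Y_i,\dots,Y_n$. Apply Lemma~\ref{lem:orders} with
  $\Phi_i=X_iY_i$, and average over $T$. The mean squared error is at
  least
  \[
  \sum_i\EE\bigl[\var(X_i\mid T,X_{<i})\,\var(Y_i\mid T,Y_{>i})\bigr]
  \enspace.
  \]
  The bound follows because $(1-s_A)(1-s_B)\ge1-s_A-s_B$.

  For equality, use a public coin for each record. With probability
  $\delta_A$ Alice reveals $x_i$, and with probability $\delta_B$ Bob
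  reveals $y_i$ instead. The other party then adds $x_iy_i$ to its
  output. Treat the remaining records as in~\eqref{eq:warner}. \qed
\end{proof}

\PAR{The Coherent Execution.}
Our quantum lower bounds use a single attack. A party acts
\emph{coherently} if it runs the honest protocol on a uniform
superposition of its inputs and keeps the environment of every
operation. To the others this looks exactly like an honest run on a
uniform input. The bounds therefore also apply to protocols that, like
the quantum protocol of~\cite{AJL04}, rely on catching cheaters.

Let $\Psi$ be the final state vector when all parties act coherently.
Inputs and outputs are commuting observables on their owners'
registers, with the same joint distribution as in an honest run.

Fix a party with $m$ input bits. View $\Psi$ as a matrix whose rows
are indexed by this party's registers and whose columns are indexed by
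all the rest. Let $L_s$ be the block of rows in which the input is
$s$. Then $2^mL_s^\dagger L_s$ is the transpose of the state that the
coherent coalition obtains against an honest party with input $s$. So
if $s$ and $s'$ differ in one $(\eps,\delta)$-private bit, then
\begin{equation}\label{eq:dom}
L_s^\dagger L_s\preceq e^\eps L_{s'}^\dagger L_{s'}+\Lambda_s
\quad\text{for some }\Lambda_s\succeq0\text{ with }
\tr\Lambda_s\le2^{-m}\delta\enspace.
\end{equation}

\PAR{Pure Differential Privacy.}
Here Warner's technique is exactly optimal.

\begin{theorem}\label{thm:pure}
  In every quantum protocol in which Alice's bits are
  $(\eps_A,0)$-private and Bob's bits are $(\eps_B,0)$-private,
  \[
  \EE(\langle X,Y\rangle-Z_A-Z_B)^2\ge n(1-\sigma_A^2)(1-\sigma_B^2)
  \enspace.
  \]
  By~\eqref{eq:warner}, equality is attained.
\end{theorem}

\begin{proof}
  For $h\in\{\pm1\}^i$, let $P_h$ be the projector onto
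  $(X_1,\dots,X_i)=h$. Let $\VV_h\subseteq\HH_A$ be the column space of
  the matrix $P_h\Psi$. Put $\VV_i=\bigoplus_h\VV_h$, and let $\Pi_i$
  be its projector. Since $P_h=P_{h,1}+P_{h,-1}$, the spaces $\VV_i$
  increase with $i$. Moreover $\Psi\in\VV_0\otimes\HH_B$, and $X_i$
  maps $\VV_i$ to itself.

  Let $h$ have length $i-1$, and let $v=P_h\Psi u$ be any vector of
  $\VV_h$. For $b=\pm1$ we have
  $\norm{P_{h,b}v}^2=\sum_su^\dagger L_s^\dagger L_su$, where the sum
  is over the inputs $s$ that begin with $(h,b)$. By~\eqref{eq:dom}
  with $\delta=0$, these two numbers are within a factor of
  $e^{\eps_A}$ of each other. Thus
  $|\bra vX_i\ket v|\le\sigma_A\norm v^2$. As $X_i$ commutes with every
  $P_h$, it follows that $\norm{\Pi_{i-1}X_i\Pi_{i-1}}\le\sigma_A$.

  For $v\in\VV_{i-1}\otimes\HH_B$ we have $X_iv\in\VV_i\otimes\HH_B$,
  and so
  \begin{equation}\label{eq:step}
  \norm{\Delta_iX_iv}^2=\norm v^2-\norm{\Pi_{i-1}X_iv}^2
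  \ge(1-\sigma_A^2)\norm v^2\enspace.
  \end{equation}
  Define $\WW_i\subseteq\HH_B$ in the same way from $Y_i,\dots,Y_n$.
  The analogue of~\eqref{eq:step} holds for $\Gamma_iY_i$ on
  $\HH_A\otimes\WW_{i+1}$.

  Now take $\Phi=(\sum_iX_iY_i-Z_A-Z_B)\Psi$ and $\Phi_i=X_iY_i\Psi$.
  Then $\norm\Phi^2$ is the mean squared error. We have
  $\Phi_i\in\VV_i\otimes\WW_i$, $Z_B\Psi\in\VV_0\otimes\HH_B$ and
  $Z_A\Psi\in\HH_A\otimes\WW_{n+1}$, so Lemma~\ref{lem:orders} applies.
  By~\eqref{eq:step}, used with $v=\Gamma_iY_i\Psi$, and then by its
  analogue,
  \[
  \norm{\Delta_iX_i\Gamma_iY_i\Psi}^2
  \ge(1-\sigma_A^2)\norm{\Gamma_iY_i\Psi}^2
  \ge(1-\sigma_A^2)(1-\sigma_B^2)\enspace.
  \]
  Summing over $i$ completes the proof. \qed
\end{proof}

\PAR{Approximate Differential Privacy.}
The column spaces above are unstable under small perturbations, so the
case $\delta>0$ needs another argument. We give it in
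Appendix~\ref{app:approx}.

\begin{theorem}\label{thm:approx}
  Consider a quantum protocol in which all input bits are
  $(\eps,\delta)$-private.
  \begin{enumerate}
  \item[(a)] If it is a poll, its error is at least
    $(1-\sqrt\delta)\big/(\sqrt\delta+e^{\eps/2}/\sqrt n)$.
  \item[(b)] If it has two parties and $\delta\le1/(64n)$, the output
    $Z$ of either party satisfies
    \[
    \Pr\bigl[\,|Z-\langle X,Y\rangle|>e^{-\eps}\sqrt n/64-2\,\bigr]
    \ge e^{-\eps}/64\enspace.
    \]
  \end{enumerate}
\end{theorem}

Fix $\eps>0$. Protocol~\ref{prot:main} with
$\alpha^2=\delta(1-e^{-\eps})$ and $\beta=1$ is a poll with error
$O(1/\sqrt\delta)$, and Warner's technique has error $O(\sqrt n)$.
Part (a) matches the better of the two for all $\delta\le1/4$. In
particular, quantum polls beat classical ones asymptotically exactly
when $\delta n\to\infty$.

\section{Other Queries and Open Problems}\label{sec:ext}

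\PAR{Bilinear Queries.}
Let $Q$ be a real matrix in which every row and every column has
absolute sum at most $q$. Bob takes $w=Qy/q$, so that changing one bit
of $y$ changes $w$ by at most $2$ in $\ell_1$ norm. By
Theorem~\ref{thm:main}, the parties can estimate $x^TQy$ with error
$101q/(\alpha\beta)$, with the same privacy as before.

\PAR{Polychotomous Data.}
Suppose that each $x_i$ takes one of $d$ values, and that the parties
want $\sum_ig(x_i,y_i)$, where $|g|\le1$. For every record $i$ and
value $c$, Alice plays two respondents. One has type $1$ exactly when
$x_i=c$, and the other always has type $1$. Bob gives both the
coefficient $g(c,y_i)/2$. Changing $x_i$ changes two types, and
changing $y_i$ changes $w$ by at most $2d$. After rescaling $\alpha$
and $\beta$, whole records are $(0,\alpha)$-private and
$(0,\beta)$-private, and the error is $O(d/(\alpha\beta))$.

Conversely, suppose that $g$ is not of the form $g_1(x)+g_2(y)$. Then
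on some $2\times2$ subtable the query is a nonzero multiple of the
inner product plus two local terms. Theorems~\ref{thm:classical}
and~\ref{thm:pure} give error $\Omega(\sqrt n)$ for every such $g$, in
their respective models.

\PAR{Open Problems.}
For the inner product with fixed $\eps>0$, Theorem~\ref{thm:main} gives
error $O(1/\delta)$. Applying Theorem~\ref{thm:approx}(b) to
$\min\{n,\lfloor1/(64\delta)\rfloor\}$ records, with the others fixed,
gives $\Omega(\min\{\sqrt n,1/\sqrt\delta\})$ once this minimum exceeds
a constant. We expect the upper bound to be tight for
$\delta\ge1/\sqrt n$, as it is for $\eps=0$, but we have not proved
this. Our protocol also needs noiseless channels and a pointer that
stays coherent during the whole poll. We have not studied how much of
the advantage survives noise.

\appendix

\section{Optimality of Protocol~\ref{prot:main}}\label{app:opt}

\subsection{Background on Quantum Strategies}

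\begin{fact}[\cite{GW07,Gut12,Jen14}]\label{fact:strat}
  Fix the number and the dimensions of a party's messages. Its
  strategies correspond to the positive semidefinite operators in a
  certain affine space. The probability of any outcome of a fixed
  opponent is linear in this operator. If no opponent distinguishes
  two strategies $R_+,R_-$ with statistical distance above $\alpha$,
  then $-2\alpha R\preceq R_+-R_-\preceq2\alpha R$ for some strategy
  $R$.
\end{fact}

In this situation $R'=R+(R_+-R_-)/(2\alpha)$ and
$R''=R-(R_+-R_-)/(2\alpha)$ are also strategies, and
\begin{equation}\label{eq:amplify}
R_+-R_-=\alpha(R'-R'')\enspace.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:opt}}

Suppose that two input distributions have constant true answers that
differ by $2m$, and that their output distributions are at statistical
distance at most $1/2$. Then under one of them the output is off by at
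least $m$ with probability at least $1/4$. So the error is at least
$m/2$ on some input.

\PAR{Part (a).}
Flipping $m$ types changes the output distribution by at most
$m\alpha$. This gives the bound on $\ell$.

For the vote weight, apply~\eqref{eq:amplify} to the two honest
strategies of each respondent, and let $\gamma=\alpha/(1+\alpha)$. Then
\[
(1-\gamma)R_++\gamma R''=(1-\gamma)R_-+\gamma R'\enspace.
\]
Consider two experiments in which each respondent independently cheats
with probability $\gamma$. In the first, honest respondents have type
$1$ and cheaters play $R''$. In the second, honest respondents have
type $-1$ and cheaters play $R'$. Switching one respondent at a time
shows that $Z$ has the same distribution in both. But
$\EE S=\pm(1-\gamma)n$, and $|\EE Z-\EE S|\le\ell+\lambda\gamma n$ in
each experiment. Hence $(1-\gamma)n\le\ell+\lambda\gamma n$, which
gives $\lambda\ge(1-2\ell/n)/\alpha$.

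\PAR{Part (b).}
Fix all records except the $i$th, and fix a set $E$ of outputs. Let
$f(x_i,y_i)=\Pr[Z\in E]$. Apply~\eqref{eq:amplify} to Alice's
strategies for $x_i=\pm1$. It gives
\[
f(1,y_i)-f(-1,y_i)=\alpha\bigl(f'(y_i)-f''(y_i)\bigr)\enspace,
\]
where $f'$ and $f''$ are the probabilities of $Z\in E$ when Bob faces
$R'$ and $R''$. Since Bob announces $Z$, his privacy implies that each
of $f'$ and $f''$ changes by at most $\beta$ when $y_i$ flips. Thus
\[
|f(1,1)+f(-1,-1)-f(1,-1)-f(-1,1)|\le2\alpha\beta\enspace.
\]
So replacing a uniform record with $x_iy_i=1$ by a uniform record with
$x_iy_i=-1$ changes the distribution of $Z$ by at most $\alpha\beta$.
Do this for $m=\min\{n,\lfloor1/(2\alpha\beta)\rfloor\}$ records. \qed

\section{Lower Bounds for Approximate Privacy}\label{app:approx}

\subsection{Flipping a Private Bit}

The owner of a private bit can flip it while almost preserving the
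state $\Psi$ of the coherent execution.

\begin{lemma}\label{lem:flip}
  Let $X_i$ be an $(\eps,\delta)$-private bit. There is an operator
  $G_i$ on its owner's registers that anticommutes with $X_i$, commutes
  with the owner's other input bits, and satisfies
  $\norm{G_i}\le e^{\eps/2}$ and $\norm{G_i\Psi-\Psi}\le\sqrt\delta$.
\end{lemma}

\begin{proof}
  Let $s'$ be $s$ with bit $i$ flipped. By~\eqref{eq:dom},
  $\norm{L_su}^2\le\norm{e^{\eps/2}L_{s'}u}^2+\norm{\Lambda_s^{1/2}u}^2$
  for all $u$. So the map
  $(e^{\eps/2}L_{s'}u,\Lambda_s^{1/2}u)\mapsto L_su$ is well defined
  and extends to a contraction. That is,
  \[
  L_s=e^{\eps/2}C_sL_{s'}+C'_s\Lambda_s^{1/2}
  \]
  for some contractions $C_s,C'_s$. Put
  $G_i=e^{\eps/2}\sum_s\ket s\bra{s'}\otimes C_s$. Then
  $\norm{G_i\Psi-\Psi}^2\le\sum_s\tr\Lambda_s\le\delta$, and the other
  properties are immediate. \qed
\end{proof}

Put $A_i=X_i(I-G_i)/2$. Then
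\begin{equation}\label{eq:A}
\norm{A_i}\le e^{\eps/2},\qquad\norm{A_i\Psi}\le\sqrt\delta/2,\qquad
[A_i,X_i]=G_i\enspace.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:approx}}

\PAR{Polls.}
Let $D=\sum_iX_i-Z$ and $A=\sum_iA_i$. The $A_i$ act on different
respondents, and $Z$ acts on the interviewer. So $[A,D]=\sum_iG_i$, and
\[
n(1-\sqrt\delta)\le|\bra\Psi[A,D]\ket\Psi|
\le\norm{D\Psi}\bigl(\norm{A^\dagger\Psi}+\norm{A\Psi}\bigr)\enspace.
\]
By~\eqref{eq:A} we have $\norm{A\Psi}\le n\sqrt\delta/2$, and
\[
\norm{A^\dagger\Psi}^2=\norm{A\Psi}^2
+\sum_i\bra\Psi[A_i,A_i^\dagger]\ket\Psi
\le n^2\delta/4+ne^\eps\enspace.
\]
Therefore
$n(1-\sqrt\delta)\le\norm{D\Psi}(n\sqrt\delta+e^{\eps/2}\sqrt n)$. Since
$\norm{D\Psi}$ is the error, this proves (a).

\PAR{Inner Product.}
We use two standard inequalities~\cite[Chapters III and IV]{Bha97} for
the Schatten quantities $\norm P_p=(\tr(P^\dagger P)^{p/2})^{1/p}$,
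namely those of H\"older and Rotfel'd:
\begin{equation}\label{eq:schatten}
\begin{aligned}
\norm{P_1P_2P_3}_{2/3}&\le\norm{P_1}_2\norm{P_2}_2\norm{P_3}_2\enspace,\\
\norm{P_1+P_2}_{2/3}^{2/3}&\le\norm{P_1}_{2/3}^{2/3}+\norm{P_2}_{2/3}^{2/3}
\enspace.
\end{aligned}
\end{equation}
By symmetry, let $Z$ be Bob's output. Put $c=1/64$,
$L=ce^{-\eps}\sqrt n$ and $D=\sum_iX_iY_i-Z$. The claim is trivial if
$L<2$. So let $L\ge2$, and suppose for a contradiction that
$\eta=\Pr[|D|>L-2]<ce^{-\eps}$.

Let $\phi$ be the function that clips a number to $[-L,L]$, and put
$\Phi=\phi(D)\Psi$. Then $\norm\Phi\le L$. Since
$G_iD=(D-2X_iY_i)G_i$, we have
\[
A_i\phi(D)=\phi(D)A_i+Y_i\chi_iG_i,\qquad\text{where }
\chi_i=\frac{\phi(D)-\phi(D-2X_iY_i)}{2X_iY_i}\enspace.
\]
The observable $\chi_i$ takes values in $[0,1]$, and it equals $1$
where $|D|\le L-2$. Define
\[
v_i=Y_i\Psi-A_i\Phi
=Y_i(I-\chi_i)\Psi+Y_i\chi_i(I-G_i)\Psi-\phi(D)A_i\Psi\enspace.
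\]
Using $L\ge2$ and $\delta\le c/n$, we get
\[
\norm{v_i}\le\sqrt\eta+\sqrt\delta+L\sqrt\delta/2
\le\sqrt\eta+L\sqrt\delta\le2\sqrt c\,e^{-\eps/2}\enspace.
\]

Let $H_j$ and $B_j$ be Bob's counterparts of $G_j$ and $A_j$. Then
$B_jY_i=Y_iB_j+1_{i=j}H_j$. So the vectors
$E_{ij}=B_jY_i\Psi-1_{i=j}\Psi$ have norm at most
$\frac32\sqrt\delta$, and $\sum_{i,j}\norm{E_{ij}}^2\le\frac94cn$.

Now regard vectors of $\HH_A\otimes\HH_B$ as matrices. Alice's
operators act from the left, Bob's act from the right after
transposition, and the Euclidean norm becomes $\norm\cdot_2$. Pad the
two spaces to equal dimension and use Schmidt bases, so that $\Psi$ is
diagonal and nonnegative with $\tr\Psi^2=1$. The definitions of $v_i$
and $E_{ij}$ give
\[
1_{i=j}\Psi=A_i\Phi B_j^T+v_iB_j^T-E_{ij}\enspace.
\]
Multiply by $\Psi$ on both sides, and collect these equations into one
$n\times n$ block matrix. Writing $\operatorname{col}$ and
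$\operatorname{row}$ for block columns and block rows, we obtain
\begin{align*}
I_n\otimes\Psi^3={}&\operatorname{col}(\Psi A_i)\cdot\Phi\cdot
\operatorname{row}(B_j^T\Psi)
+(I_n\otimes\Psi)\cdot\operatorname{col}(v_i)\cdot
\operatorname{row}(B_j^T\Psi)\\
&-(I_n\otimes\Psi)\cdot[E_{ij}]\cdot(I_n\otimes\Psi)\enspace.
\end{align*}

The left side has $\norm{I_n\otimes\Psi^3}_{2/3}=n^{3/2}$. On the
right, $\norm{I_n\otimes\Psi}_2=\sqrt n$, and both
$\operatorname{col}(\Psi A_i)$ and $\operatorname{row}(B_j^T\Psi)$ have
$\norm\cdot_2$ at most $e^{\eps/2}\sqrt n$. By the first inequality
in~\eqref{eq:schatten}, the three terms have $\norm\cdot_{2/3}$ at most
$cn^{3/2}$, $2\sqrt c\,n^{3/2}$ and $\frac32\sqrt c\,n^{3/2}$,
respectively. The second inequality then gives
\[
1\le(1/64)^{2/3}+(1/4)^{2/3}+(3/16)^{2/3}<0.8\enspace.
\]
This contradiction proves (b). \qed

\end{document}
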